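\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\br}{\mathbf{r}}

\title{A Block Contraction Analysis of the Stability of Multiple-Model Filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stability of the interacting multiple model (IMM) and generalized
pseudo-Bayesian (GPB) filters for jump Markov linear systems is examined.
By composing $N$ Riccati steps, the error and covariance of each filter
in the bank are bounded in terms of the logarithm of its weight. It follows
that the IMM filter of a reachable system is stable whenever a finite subspace
recursion, which accounts for mixing, terminates at zero. The GPB filter is
stable for every reachable and observable jump system once its depth reaches
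the observability index. The dynamics may be unstable and mode dependent, and
no bound on the spread of the means is assumed. Observability alone does not
suffice for the IMM filter: a mean-square stable model, observable along every
mode sequence, is given for which it diverges almost surely. Finally, for
positive transition probabilities and records with bounded residuals, the GPB
filter is shown to approach the optimal filter geometrically in its depth,
uniformly in time.
\end{abstract}

\section{Introduction}
\label{sec:intro}

When the matrices of a linear Gaussian model are selected by a hidden Markov
chain, the conditional distribution of the state is a Gaussian mixture with
one term for each mode history. Since the work of Ackerson and Fu \cite{AF},
the exponential growth of this mixture has been handled by replacing groups of
terms by single Gaussians with the same mean and covariance. This leads to the
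generalized pseudo-Bayesian (GPB) filters \cite{HS,CA,Tug}, whose depth-two
version is known in econometrics as Kim's filter \cite{Kim}. It also leads to
the interacting multiple model (IMM) filter of Blom and Bar-Shalom \cite{BB},
the standard tool for tracking maneuvering targets \cite{MABD}.

Unlike the Kalman filter, these filters are used without a general guarantee
that their errors remain bounded. The difficulty is that merging adds to each
covariance the spread of the means. The covariances thus depend on the errors
that one is trying to bound, and the errors depend on the covariances through
the gains and weights. Li and Bar-Shalom \cite{LB} gave an approximate method
for predicting the performance of the IMM filter. The closest rigorous work
known to us is that of Hwang, Seah and Lee \cite{SH,HSL}, who derived
covariance bounds and sufficient conditions for exponential stability for a
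special class of jump systems. The effect of the depth on Kim's approximate
likelihood was considered in \cite{Li}. To our knowledge, the basic question
has remained open: which rank conditions on a general jump system make these
filters stable, and are reachability and observability enough, as they are for
the Kalman filter?

Our answer relies on two devices used by Levy and Zorzi \cite{LZ} to extend
Bougerol's contraction analysis \cite{Bou} to risk-sensitive filters. The first
is to work with blocks of $N$ Riccati steps, which have a bounded image and
are strictly contractive even when single steps are not. The second is to
introduce a free observer gain in the Riccati equation. Here the free gain
shows that the second moment of each Gaussian about the true state obeys a
Riccati inequality, up to a scalar factor determined by the innovation. Second
moments pass linearly through a merge, and Bayes' rule penalizes large
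innovations exponentially. Over a block, each filter is therefore bounded by
a power of the logarithm of its weight, whatever its initial state.

This gives a stability theorem for the IMM filter under a subspace test that
is stronger than observability, but holds for the usual tracking models. For
GPB filters of depth at least $N$, the test reduces to observability along
mode sequences. We also show that reachability and observability are not
enough for the IMM filter, even when the model is exact and mean-square stable.
The contraction property then yields a time-uniform bound on the distance
between the GPB and optimal filters.

Block Riccati maps are discussed in Section \ref{sec:riccati}, and the filters
are described in Section \ref{sec:filters}. Section \ref{sec:block} derives the
block bounds, from which stability is deduced in Section \ref{sec:stab}.
Convergence to the optimal filter is the subject of Section \ref{sec:conv}.
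Section \ref{sec:examp} contains the examples of divergence, and Section
\ref{sec:conc} lists some remaining questions.

\section{Block Riccati maps and contraction}
\label{sec:riccati}

Consider the jump Markov linear system
\begin{equation}
x_t=A_{r_t}x_{t-1}+a_{r_t}+B_{r_t}u_t,\qquad
y_t=C_{r_t}x_t+b_{r_t}+D_{r_t}v_t, \label{model}
\end{equation}
where $x_t\in\R^n$, and $u_t$ and $v_t$ are independent standard Gaussian white
noises. The mode $r_t$ is an independent Markov chain on $\{1,\dots,m\}$ with
transition matrix $\Pi=(\pi_{ij})$. Each $D_j$ is square and invertible, and
$R_j=D_jD_j^T$. We assume throughout that $\Pi$ is primitive, so that all
entries of $\Pi^{N_0}$ are positive for some $N_0$. Its smallest nonzero entry
is denoted by $\pi_*$. A word $\bj=(j_1,\dots,j_N)$ is \emph{admissible} if all
its transitions have positive probability. The symbol $\|\cdot\|$ stands for
the spectral norm, and $c$ for positive constants that depend only on the
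model and may change from line to line.

For $P\ge0$, the Riccati map $f_j$ of mode $j$ is given by
\begin{equation}
\begin{gathered}
P^-=A_jPA_j^T+B_jB_j^T,\qquad S=C_jP^-C_j^T+R_j,\\
K=P^-C_j^TS^{-1},\qquad f_j(P)=P^--KSK^T .
\end{gathered}\label{ricc}
\end{equation}
For an arbitrary gain $G$, let
\[
F=(I-GC_j)A_j,\qquad J=\begin{bmatrix}-(I-GC_j)B_j& GD_j\end{bmatrix}.
\]
Completing the square, as in \cite[Sec.~5]{LZ}, gives
\begin{equation}
f_j(P)=FPF^T+JJ^T-(K-G)S(K-G)^T. \label{free}
\end{equation}
Given a word $\bj$ and gains $G_1,\dots,G_N$, put
$f_{\bj}=f_{j_N}\circ\dots\circ f_{j_1}$ and
\[
\Psi=F_N\cdots F_1,\qquad
W=\sum_{k=1}^N (F_N\cdots F_{k+1}J_k)(F_N\cdots F_{k+1}J_k)^T .
\]
Iterating (\ref{free}), we obtain
\begin{equation}
f_{\bj}(P)\le \Psi P\Psi^T+W, \label{blockineq}
\end{equation}
with equality when the $G_k$ are the successive Kalman gains.

For a subspace $X$, let $T_jX=\ker C_j\cap A_jX$. We will use the following
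conditions, where $\bj$ ranges over the admissible words of length $N$.
\begin{itemize}
\item[(R)] The matrix
${\cal R}_{\bj}=[\,B_{j_N}\ \ A_{j_N}B_{j_{N-1}}\ \cdots\
A_{j_N}\cdots A_{j_2}B_{j_1}]$ has rank $n$.
\item[(O)] $T_{j_N}\cdots T_{j_1}\R^n=\{0\}$.
\end{itemize}
Condition (O) says that when the modes are known, $N$ noise-free observations
determine the final state. It is implied by observability along every mode
sequence over a window of length $N$. Both conditions persist when $N$ is
increased.

Note that for each $X$ and $j$, there is a gain $G$ such that
\begin{equation}
FX\subset T_jX. \label{dead}
\end{equation}
Indeed, $C_j$ is injective on a complement of $T_jX$ in $A_jX$, and it suffices
to make $GC_j$ the identity on this complement.

The Riemann distance $d$ between positive definite matrices is the geodesic
distance for the length element $\|P^{-1/2}\,dP\,P^{-1/2}\|_F$. The next lemma
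is a version for switching systems of the contraction property in
\cite{Bou,LeL,LZ}.

\begin{lemma}\label{lem:contr}
Under {\rm(R)} and {\rm(O)}, there are constants $0<\alpha<\beta$ such that for
every admissible word of length $N$, every $P\ge0$ and all gains,
\[
W\ge\alpha I,\qquad \alpha I\le f_{\bj}(P)\le\beta I .
\]
For the Kalman gains,
\begin{equation}
\Psi P\Psi^T\le(1-\alpha/\beta)f_{\bj}(P), \label{contr}
\end{equation}
and $f_{\bj}$ is a strict contraction for $d$, with coefficient at most
$1-\alpha/\beta$.
\end{lemma}

\begin{proof}
The matrix $f_{\bj}(0)$ is the conditional covariance of the final state when
the initial state is known. It equals
${\cal R}_{\bj}(I+{\cal H}^T{\cal H})^{-1}{\cal R}_{\bj}^T$, where ${\cal H}$
maps the stacked process noises to the whitened outputs, so it is positive
definite by (R). Setting $P=0$ in (\ref{blockineq}) gives
$W\ge f_{\bj}(0)\ge\alpha I$. By (O) and (\ref{dead}), some gains give
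$\Psi=0$, so $f_{\bj}$ is bounded above.

For the Kalman gains, $f_{\bj}(P)=\Psi P\Psi^T+W$ and
$W\ge\alpha I\ge(\alpha/\beta)f_{\bj}(P)$, which proves the remaining
inequalities. By (\ref{free}), the differential of $f_{\bj}$ is
$dP\mapsto\Psi\,dP\,\Psi^T$. By (\ref{contr}), it shrinks the length element
by the factor $1-\alpha/\beta$.
\end{proof}

\section{Multiple-model filters}
\label{sec:filters}

The IMM filter carries a weight $\sigma_t^j>0$, a mean $\hat x_t^j$ and a
covariance $P_t^j$ for each mode. It first computes the mixing weights
\begin{equation}
\bar\sigma_t^j=\sum_i\pi_{ij}\sigma_{t-1}^i,\qquad
w_t^{ij}=\pi_{ij}\sigma_{t-1}^i/\bar\sigma_t^j, \label{mixw}
\end{equation}
and the merged statistics
\begin{equation}
\bar x_t^j=\sum_iw_t^{ij}\hat x_{t-1}^i,\quad
\bar P_t^j=\sum_iw_t^{ij}\big[P_{t-1}^i+
(\hat x_{t-1}^i-\bar x_t^j)(\hat x_{t-1}^i-\bar x_t^j)^T\big]. \label{mix}
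\end{equation}
It then performs a Kalman step. With $S_t^j$ and $K_t^j$ obtained from
(\ref{ricc}) at $P=\bar P_t^j$,
\begin{equation}
\begin{gathered}
\nu_t^j=y_t-b_j-C_j(A_j\bar x_t^j+a_j),\qquad
\eta_t^j=(\nu_t^j)^T(S_t^j)^{-1}\nu_t^j,\\
\hat x_t^j=A_j\bar x_t^j+a_j+K_t^j\nu_t^j,\qquad P_t^j=f_j(\bar P_t^j),\\
\sigma_t^j=\bar\sigma_t^jg_t^j,\qquad
g_t^j=(\varrho/\det S_t^j)^{1/2}\exp(-\eta_t^j/2).
\end{gathered}\label{step}
\end{equation}
The constant $\varrho=\min_j\det R_j$ has no effect on the filter, and ensures
that $g_t^j\le\exp(-\eta_t^j/2)$. Consequently $Z_t=\sum_j\sigma_t^j$ is
nonincreasing, and
\[
\delta_t=\log(Z_{t-1}/Z_t)\ge0 .
\]
The outputs are the mode probabilities $\mu_t^j=\sigma_t^j/Z_t$, and the mean
$\hat x_t$ and covariance $P_t$ of the mixture with these weights.

The GPB filter of depth $L\ge2$ carries one Gaussian for each admissible word
of the last $L$ modes, and merges over the oldest mode before each step. It is
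the recursion (\ref{mixw})--(\ref{step}) applied to the Markov chain of words.
In this chain, $(j_1,\dots,j_L)$ moves to $(j_2,\dots,j_L,j)$ with probability
$\pi_{j_Lj}$, and a word uses the matrices of its last mode. The chain of words
is again primitive and inherits (R). We regard the IMM filter as the case $L=1$.

To describe the effect of merging on observability, define the subspaces
\[
U_0^j=\R^n,\qquad U_k^j=T_j\Big(\sum_{i:\,\pi_{ij}>0}U_{k-1}^i\Big),
\]
and consider the condition
\begin{itemize}
\item[(M)] $U_N^j=\{0\}$ for all $j$.
\end{itemize}
The $U_k^j$ decrease with $k$, so the existence of such an $N$ is decided in at
most $mn$ steps. Clearly (M) implies (O). The two conditions differ because a
merge combines the directions left uncertain by different modes.

\begin{lemma}\label{lem:words}
If {\rm(O)} holds and $L\ge N$, the chain of words of length $L$
satisfies {\rm(M)}.
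\end{lemma}

\begin{proof}
All predecessors of the word $h=(j_1,\dots,j_L)$ end with
$(j_1,\dots,j_{L-1})$. By induction on $k\le L$, we find
$U_k^h=T_{j_L}\cdots T_{j_{L-k+1}}\R^n$.
\end{proof}

Our stability analysis is deterministic. Fix a record $(y_t)$ and a reference
trajectory $(x_t)$. We assume that for each $j$ and $t\ge1$, there is a
\emph{residual} $z_t^j=(u_t^j,v_t^j)$ such that
\[
x_t=A_jx_{t-1}+a_j+B_ju_t^j,\qquad y_t=C_jx_t+b_j+D_jv_t^j .
\]
This is automatic if the $B_j$ have full row rank. The size of the disturbances,
including the mismatch between modes, is measured by
\[
\omega_t=\max_j|z_t^j|^2 .
\]
For each filter, let
\[
e_t^j=\hat x_t^j-x_t,\qquad \Sigma_t^j=P_t^j+e_t^j(e_t^j)^T,\qquad
V_t^j=(e_t^j)^T(P_t^j)^{-1}e_t^j ,
\]
where $V_t^j$, the usual Lyapunov function of Kalman filtering \cite{DP}, is
defined when $P_t^j>0$. Define $\bar e_t^j$, $\bar\Sigma_t^j$ and $\bar V_t^j$
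in the same way from $\bar x_t^j-x_{t-1}$ and $\bar P_t^j$. Then
\begin{equation}
\bar e_t^j=\sum_iw_t^{ij}e_{t-1}^i,\qquad
\bar\Sigma_t^j=\sum_iw_t^{ij}\Sigma_{t-1}^i,\qquad
\bar V_t^j\le\max_{i:\,\pi_{ij}>0}V_{t-1}^i. \label{merge}
\end{equation}
The last inequality holds because $ee^T\le vP$ is equivalent to
$e^TP^{-1}e\le v$, while $\bar e\bar e^T\le\sum_iw^ie^i(e^i)^T$ and
$\bar P\ge\sum_iw^iP^i$.

\begin{lemma}\label{lem:one}
For every gain $G$, with $F$ and $J$ formed from $G$ and mode $j$,
\begin{equation}
\Sigma_t^j\le(1+\omega_t+\eta_t^j)\big(F\bar\Sigma_t^jF^T+2JJ^T\big).
\label{second}
\end{equation}
If $\bar P_t^j$ and $P_t^j$ are positive definite, then
\begin{equation}
V_t^j+\eta_t^j\le\bar V_t^j+\omega_t. \label{energy}
\end{equation}
\end{lemma}

\begin{proof}
We omit the indices. The innovation and the new error satisfy
\begin{equation}
\nu=-CA\bar e+\begin{bmatrix}CB&D\end{bmatrix}z,\qquad
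e=F\bar e+Jz+(K-G)\nu. \label{err}
\end{equation}
Thus $e$ is the image of the vector $(1,z,S^{-1/2}\nu)$ under the matrix
$[\,F\bar e\ \ J\ \ (K-G)S^{1/2}]$. By the Cauchy--Schwarz inequality,
\[
ee^T\le(1+\omega+\eta)\big[F\bar e\bar e^TF^T+JJ^T+(K-G)S(K-G)^T\big].
\]
Add to this the inequality $P\le(1+\omega+\eta)f(\bar P)$ and use (\ref{free}).
The terms in $K-G$ cancel, which gives (\ref{second}).

Next take $G=K$ in (\ref{err}). Then $(e,\nu)={\cal T}\xi$ with
$\xi=(\bar P^{-1/2}\bar e,z)$. The matrix ${\cal T}{\cal T}^T$ has diagonal
blocks $P$ and $S$, and off-diagonal block $KS-P^-C^T=0$. Hence
$V+\eta=\xi^T{\cal T}^T({\cal T}{\cal T}^T)^{-1}{\cal T}\xi\le|\xi|^2$,
which gives (\ref{energy}).
\end{proof}

We also record that (\ref{err}) and $S_t^j\ge R_j$ imply
\begin{equation}
\eta_t^j+\log(1/g_t^j)\le c\,(1+\omega_t+\|\bar\Sigma_t^j\|). \label{crude}
\end{equation}

\section{Block bounds for the filter bank}
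\label{sec:block}

In this section and the next, (R) and (M) are assumed. Fix $t\ge N$ and $j$.
The mixing weights define a Markov chain running backward from $j_t=j$, which
moves from mode $k$ at time $s$ to mode $i$ at time $s-1$ with probability
$w_s^{ik}$. We denote its expectation by $\B$, and evaluate quantities without
a mode index along its path. Write $\Omega_t=\omega_{t-N+1}+\dots+\omega_t$.

Applying (\ref{free}) and (\ref{err}) with the gains actually used by the
filter, together with $\bar P\ge\sum_iw^iP^i$, we obtain after $N$ steps
\begin{equation}
P_t^j\ge\B\big[\Psi P_{t-N}\Psi^T+W\big],\qquad
e_t^j=\B\big[\Psi e_{t-N}+\xi\big],\qquad \xi\xi^T\le\Omega_tW . \label{unroll}
\end{equation}
Here $P_{t-N}$ and $e_{t-N}$ belong to mode $j_{t-N}$, and $\xi$ collects the
terms containing residuals. By Lemma \ref{lem:contr}, it follows that
\begin{equation}
P_t^j\ge\alpha I\qquad(t\ge N). \label{lower}
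\end{equation}
The upper bound is obtained by selecting different gains.

\begin{lemma}\label{lem:block}
For $t\ge N$ and all $j$,
\[
\|\Sigma_t^j\|\le c\,\big(1+\Omega_t+\log(Z_{t-N}/\sigma_t^j)\big)^N .
\]
\end{lemma}

\begin{proof}
At the $k$th step of the block and in mode $l$, use (\ref{second}) with a gain
satisfying (\ref{dead}) for $X=\sum_{i:\pi_{il}>0}U_{k-1}^i$. By (M), $\Psi=0$
along every admissible path. The matrix $W$ takes finitely many values, which
depend only on the model. Since the scalar factors in (\ref{second}) are at
least one, iterating (\ref{merge}) and (\ref{second}) gives
\begin{equation}
\|\Sigma_t^j\|\le c\,\B\prod_{s=t-N+1}^t(1+\omega_s+\eta_s)
\le c\,\B(1+\Omega_t+Y)^N, \label{prod}
\end{equation}
where $Y=\eta_{t-N+1}+\dots+\eta_t$.

We have $w_s^{ik}=\pi_{ik}g_s^k\sigma_{s-1}^i/\sigma_s^k$, so the backward path
$(j_{t-N},\dots,j_t)$ has probability
\[
\frac{\sigma_{t-N}^{j_{t-N}}}{\sigma_t^j}
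\prod_{s=t-N+1}^t\pi_{j_{s-1}j_s}\,g_s^{j_s}.
\]
Multiply this by $e^{Y/2}$, use $g_s\le e^{-\eta_s/2}$, and sum over paths.
This yields $\B e^{Y/2}\le Z_{t-N}/\sigma_t^j$. By Markov's inequality, $Y$
exceeds $2\log(Z_{t-N}/\sigma_t^j)+x$ with probability at most $e^{-x/2}$.
Substitution in (\ref{prod}) completes the proof.
\end{proof}

Lemma \ref{lem:block} controls the filters whose weights are not too small.
Since the heaviest filter has descendants in every mode $N_0$ steps later, it
can be extended to the whole bank. Let
\[
H=N+N_0,\qquad q=N^{N_0+1},\qquad
\Lambda_t=1+\sum_{s=t-H+1}^t(\omega_s+\delta_s).
\]

\begin{lemma}\label{lem:all}
For $t\ge H$ and all $j$,
\[
\|\Sigma_t^j\|+\log(1/\mu_t^j)\le c\,\Lambda_t^q .
\]
\end{lemma}

\begin{proof}
Let $t_0=t-N_0$, and let $j_0$ be a mode of largest weight at time $t_0$.
Choose an admissible path $j_0,j_1,\dots,j_{N_0}=j$, and put
\[
\lambda_k=\log\big(Z_{t-H}/\sigma_{t_0+k}^{j_k}\big)\ge0 .
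\]
Then $\lambda_0\le\log m+\log(Z_{t-H}/Z_{t_0})\le c\Lambda_t$.

Let $1\le k\le N_0$ and $s=t_0+k$, and write $w^i=w_s^{ij_k}$. We have
\[
\bar\sigma_s^{j_k}\ge\pi_*\sigma_{s-1}^{j_{k-1}},\qquad
\sigma_{s-1}^i\ge w^i\bar\sigma_s^{j_k},\qquad Z_{s-1-N}\le Z_{t-H}.
\]
Lemma \ref{lem:block} therefore gives
$\|\Sigma_{s-1}^i\|\le c(\Lambda_t+\lambda_{k-1}+\log(1/w^i))^N$ whenever
$w^i>0$. The function $w\log^N(1/w)$ is bounded on $(0,1]$, so averaging over
$i$ yields
\[
\|\bar\Sigma_s^{j_k}\|\le c\,(\Lambda_t+\lambda_{k-1})^N .
\]
By (\ref{crude}),
\[
\lambda_k\le\lambda_{k-1}+\log(1/\pi_*)+\log(1/g_s^{j_k})
\le c\,(\Lambda_t+\lambda_{k-1})^N .
\]
After $N_0$ steps, $\lambda_{N_0}\le c\Lambda_t^{N^{N_0}}$. This bounds
$\log(1/\mu_t^j)$, and a last application of Lemma \ref{lem:block} bounds
$\|\Sigma_t^j\|$.
\end{proof}

\section{Stability}
\label{sec:stab}

It remains to control the quantities $\delta_t$, which are large when the bank
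predicts the observations poorly. The reason this cannot persist is that an
innovation lowers $V_t^j$ by the same amount that it raises
$-2\log\sigma_t^j$. Accordingly, for $t\ge H$ let
\[
\Gamma_t=\max_j\big(V_t^j+2\log(1/\mu_t^j)\big),\qquad
\Theta_t=\Gamma_t+\sum_{k=0}^{H-1}\frac{H-k}{H}(\omega_{t-k}+\delta_{t-k}).
\]
These are well defined by (\ref{lower}). By Lemma \ref{lem:all} and
(\ref{lower}),
\begin{equation}
\Theta_t\le c\Lambda_t^q,\qquad \Lambda_t\le1+H\Theta_t. \label{equiv}
\end{equation}

\begin{lemma}\label{lem:drift}
There is an $\epsilon\in(0,1]$, depending only on the model, such that
\[
\Theta_t\le\Theta_{t-1}-\epsilon\,\Theta_{t-1}^{1/q}+2\omega_t+c
\qquad(t>H).
\]
\end{lemma}

\begin{proof}
By (\ref{step}) and (\ref{energy}),
\[
V_t^j-2\log\sigma_t^j\le
\bar V_t^j-2\log\bar\sigma_t^j+\omega_t+\log(\det S_t^j/\varrho).
\]
Let $i$ achieve the maximum in (\ref{merge}), so that
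$\bar V_t^j\le V_{t-1}^i$ and $\bar\sigma_t^j\ge\pi_*\sigma_{t-1}^i$. Lemma
\ref{lem:all} at time $t-1$ gives
$\log(\det S_t^j/\varrho)\le c\log(2\Lambda_{t-1})$. Adding $2\log Z_t$ and
maximizing over $j$, we find
\[
\Gamma_t\le\Gamma_{t-1}-2\delta_t+\omega_t+c\log(2\Lambda_{t-1}).
\]
Between $t-1$ and $t$, the sum in the definition of $\Theta$ changes by
$\omega_t+\delta_t-(\Lambda_{t-1}-1)/H$. Absorbing the logarithm in half of the
linear term gives
\[
\Theta_t\le\Theta_{t-1}+2\omega_t+c-\Lambda_{t-1}/(2H),
\]
and the result follows from (\ref{equiv}).
\end{proof}

We can now combine the block bounds with this drift inequality. Let
$X_t=\max_j\|\Sigma_t^j\|$. Since
$P_t+(\hat x_t-x_t)(\hat x_t-x_t)^T=\sum_j\mu_t^j\Sigma_t^j$, the quantity
$X_t$ bounds both $\|P_t\|$ and $|\hat x_t-x_t|^2$. Let also
\[
\omega_t^*=\max_{1\le k\le t}\frac1k\sum_{s=t-k+1}^t\omega_s,\qquad
I_0=(1+X_0+\omega_1+\dots+\omega_H)^{q2^H}.
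\]

\begin{theorem}\label{th:stab}
Assume {\rm(R)} and {\rm(M)}. For every initialization with positive weights,
the IMM filter satisfies $X_t\le cI_0$ for $t\le H$, and
\begin{equation}
X_t\le c\,\Big(1+\omega_t^*+\frac{I_0}{t-H}\Big)^{q^2}\qquad(t>H).
\label{main}
\end{equation}
If $\sup_t\omega_t^*<\infty$, there are $C>0$ and $\gamma<1$, depending only on
the model, on $X_0$ and on this supremum, such that
\begin{equation}
\max_j|\hat x_t^j-x_t|^2\le
C\Big(\gamma^t+\sum_{s=1}^t\gamma^{t-s}\omega_s\Big). \label{iss}
\end{equation}
Under {\rm(R)} and {\rm(O)}, the same conclusions hold for the GPB filter of any
depth $L\ge N$, with constants that also depend on $L$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:words}, it suffices to treat the IMM filter. From
(\ref{crude}), and from (\ref{second}) with $G=0$, we have
\[
\delta_t\le c(1+\omega_t+X_{t-1}),\qquad X_t\le c(1+\omega_t+X_{t-1})^2 .
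\]
Hence $X_t\le cI_0$ for $t\le H$, and $\Theta_H\le cI_0$ by (\ref{equiv}).

Fix $t>H$, let $\theta=\Theta_t/2$, and suppose that $\theta\ge1$. If
$\Theta_s\le\theta$ for some $H\le s<t$, let $t-k$ be the last such time.
Summing Lemma \ref{lem:drift} over the last $k$ steps gives
\[
2\theta\le\theta+k(2\omega_t^*+c)-(k-1)\epsilon\theta^{1/q}.
\]
Since $\theta\ge\epsilon\theta^{1/q}$, we get
$\epsilon\theta^{1/q}\le2\omega_t^*+c$. If there is no such time, summing from
$H$ to $t$ gives $\epsilon\theta^{1/q}\le2\omega_t^*+c+\Theta_H/(t-H)$. In all
cases, therefore,
\[
\Theta_t\le c\,\big(1+\omega_t^*+I_0/(t-H)\big)^q .
\]
Lemma \ref{lem:all} and (\ref{equiv}) give $X_t\le c(1+\Theta_t)^q$, which
proves (\ref{main}).

If $\omega_t^*$ is bounded, we now know that $P_t^j\le\bar\beta I$ for some
$\bar\beta$ and all $t$ and $j$. Let $\kappa=\alpha/\bar\beta$,
$V_t=\max_jV_t^j$ and $t\ge2N$. In (\ref{unroll}), put
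${\cal A}=\B[\Psi P_{t-N}\Psi^T]$ and ${\cal W}=\B W$. Then
${\cal W}\ge\alpha I\ge\kappa{\cal A}$, so
\[
P_t^j\ge(1+\kappa/2){\cal A}+{\cal W}/2 .
\]
For any vector $\ell$, (\ref{unroll}) also gives
\[
|\ell^Te_t^j|\le(V_{t-N}\,\ell^T{\cal A}\ell)^{1/2}
+(\Omega_t\,\ell^T{\cal W}\ell)^{1/2}.
\]
The Cauchy--Schwarz inequality then yields
$V_t\le V_{t-N}/(1+\kappa/2)+2\Omega_t$, from which (\ref{iss}) follows.
\end{proof}

To pass to random records, we use the maximal ergodic theorem \cite{Pet}. For a
nonnegative stationary sequence $\tilde\omega_t$, it states that
$\Pr(\tilde\omega_t^*>x)\le\E\tilde\omega_1/x$. For $k>1$, it also bounds the
$L^k$ norm of $\tilde\omega_t^*$ by $k/(k-1)$ times that of $\tilde\omega_1$.
Together with (\ref{main}), this gives the following result.

\begin{corollary}\label{cor:random}
In the setting of Theorem {\rm\ref{th:stab}}, suppose that
$\omega_t\le\omega_0+\tilde\omega_t$, where $\omega_0$ is a nonnegative random
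variable and $\tilde\omega_t$ is nonnegative, stationary and integrable. Then
the errors and covariances of all filters in the bank are bounded in
probability, uniformly in time. If $\omega_0$, $\tilde\omega_1$ and $X_0$ have
moments of all orders, then $\sup_t\E X_t^k<\infty$ for every $k$.
\end{corollary}

\medskip
\noindent{\it Remarks:}
\begin{remunerate}
\item[1)] Suppose that $A_j=A$ and $C_j=C$, and that the $B_j$ have a common
range containing the differences $a_i-a_j$. This covers switching noise levels,
switching inputs and Gaussian mixture noises. Conditions (R) and (M) then
follow, with $N=n$, from the reachability of $(A,B_1)$ and the observability of
$(C,A)$. For data generated by (\ref{model}), we have
$\omega_t\le c(1+|u_t|^2+|v_t|^2)$. So for a Gaussian initial state, all error
moments are bounded, however unstable $A$ may be and whatever the true mode
sequence.

\item[2)] Suppose that all $C_j$ have the same kernel, and that each $C_jA_j$
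is injective on it. Then (M) holds with $N=2$. This is the case for a bank of
constant velocity and fixed-rate turn models with position measurements, if no
model turns through a full circle in one sampling period. With full rank
process noise, $\omega_t$ is controlled by the speed and acceleration of the
target and the sensor errors, and not by its position.

\item[3)] Some control of the mismatch between modes is needed even for the
optimal filter. Consider a scalar system with $A_1=A_2=2$, $C_1=-C_2=1$,
unit noises, independent equiprobable modes and a centered Gaussian prior. By
symmetry the conditional mean is zero, so the optimal error grows exponentially.
\end{remunerate}

\section{Convergence to the optimal filter}
\label{sec:conv}

We now let the depth increase. In this section we assume (R) and (O), that all
$\pi_{ij}$ are positive, and that $\omega_t\le\bar\omega$ for all $t$. Under the
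prior, $r_0=j$ has probability $\mu_0^j>0$, and $x_0$ is then Gaussian with mean
$\hat x_0^j$ and covariance $P_0^j>0$. The GPB filter assigns this Gaussian, and
the weight $m^{1-L}\mu_0^j$, to each initial word ending with $j$. The
constants $C$ and $\gamma\in(0,1)$ may depend on the model, on $\bar\omega$, and
on the initial errors and covariances, but not on $t$ or $L$. The principle
that contraction prevents projection errors from accumulating was used for
finite state spaces by Boyen and Koller \cite{BK}.

The state of a Kalman filter is represented by $\zeta=(e,P)$, with norm
$|e|+\|P\|$. For a history $\br=(r_0,\dots,r_t)$, let $\zeta_t(\br)$ be the
state of the exact Kalman filter along $\br$. Let $g_t(\br)$ be its likelihood
factor, normalized as in (\ref{step}).

\begin{lemma}\label{lem:forget}
The states $\zeta_t(\br)$ lie in a fixed compact convex set on which $P>0$. On
this set, any composition of $k$ consecutive Kalman steps has a differential of
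norm at most $C\gamma^k$. In particular,
$|\zeta_t(\br)-\zeta_t(\br')|\le C\gamma^k$ when $\br$ and $\br'$ have the same
last $k$ modes.
\end{lemma}

\begin{proof}
Condition (R) implies that $[A_j\ B_j]$ has full row rank, so each $f_j$
preserves positive definiteness. Start at any time from a compact set on which
$P>0$. By Lemma \ref{lem:contr}, the covariances and their inverses remain
bounded. By (\ref{contr}), the products $\Psi_{t,s}=F_t\cdots F_{s+1}$ formed
with the Kalman gains satisfy $\|\Psi_{t,s}\|\le C\gamma^{t-s}$. The errors and
innovations are then bounded by (\ref{err}), which proves the first claim.

The differential of one step is
\[
dP_t=F_t\,dP_{t-1}F_t^T,\qquad
de_t=F_t\big(de_{t-1}+dP_{t-1}A_{r_t}^TC_{r_t}^TS_t^{-1}\nu_t\big).
\]
Thus $dP_t=\Psi_{t,s}\,dP_s\Psi_{t,s}^T$, and
\[
|de_t|\le C\gamma^{t-s}|de_s|
+C\sum_{l=s}^{t-1}\gamma^{t-l}\gamma^{2(l-s)}\|dP_s\|
\le C\gamma^{t-s}|d\zeta_s| .
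\]
The last claim follows by integrating along a segment.
\end{proof}

Write $h_t(\br)$ for the word formed by the last $L$ modes of $\br$, and
$\zeta_t^h$ for the state of the GPB filter attached to the word $h$. For
$t<L$, the letters referring to negative times have no effect and only
identical Gaussians are merged, so the GPB filter is exact.

\begin{lemma}\label{lem:comp}
For all sufficiently large $L$, and all $t$ and $\br$,
\[
\big|\zeta_t^{h_t(\br)}-\zeta_t(\br)\big|\le C\gamma^L,\qquad
\big|\log g_t^{h_t(\br)}-\log g_t(\br)\big|\le C\gamma^L .
\]
\end{lemma}

\begin{proof}
Let $C_0$ be the constant of Lemma \ref{lem:forget}, and fix $k$ with
$C_0\gamma^k\le1/4$. Take $L>k$ and put $\varepsilon=C_0\gamma^{L-k}$. We show
by induction on $t$ that the first difference is at most $\varepsilon$. It
vanishes for $t<L$.

Let $t\ge L$, and consider the ancestors of $h_t(\br)$ at times
$t-k,\dots,t$. They all perform their Kalman steps with the modes of $\br$. At
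time $t-k$, they share their last $L-k$ modes with $(r_0,\dots,r_{t-k})$. By the
induction hypothesis and Lemma \ref{lem:forget}, their states are then within
$2\varepsilon$ of $\zeta_{t-k}(\br)$.

We follow the deviations of these states from $\zeta_s(\br)$ through the next
$k$ steps. By (\ref{mix}), a merge replaces deviations by a convex combination,
up to a quadratic term. A Kalman step applies its differential at the exact
state, again up to a quadratic term, since its second derivatives are uniformly
bounded on bounded sets with $P\ge0$. Hence, if $2\varepsilon\le1$, the
deviation at time $t$ is the differential of the $k$-step map applied to a
convex combination of deviations at time $t-k$, plus a remainder of norm at most
$C_1\varepsilon^2$. Here $C_1$ does not depend on $t$ or $L$. The deviation is
therefore at most $\varepsilon/2+C_1\varepsilon^2$, which is at most
$\varepsilon$ for large $L$.

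The same comparison shows that the merged state entering step $t$ is within
$C\gamma^L$ of $\zeta_{t-1}(\br)$. Since $\log g_t$ is a Lipschitz function of
this state on bounded sets, the second bound follows.
\end{proof}

It remains to show that the errors in the likelihood factors do not accumulate.
Call a family of functions of histories \emph{regular} if its members are
bounded by $C$, and change by at most $C\gamma^k$ when the last $k$ modes are
kept fixed, for every $k$. The next proof uses the coupling method of
Bressaud, Fern\'andez and Galves \cite{BFG}.

\begin{lemma}\label{lem:mix}
Let the functions $\ell_s$ and $\varphi$ be regular, and consider the
probability distribution
\begin{equation}
Q(\br)\propto\mu_0^{r_0}\prod_{s=1}^t\pi_{r_{s-1}r_s}
\exp\ell_s(r_0,\dots,r_s). \label{gibbs}
\end{equation}
There is a $\lambda>1$, depending only on the regularity constants and on
$\pi_*$, such that every function $\psi$ of $(r_0,\dots,r_s)$ satisfies
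\[
|\mathrm{Cov}_Q(\varphi(\br),\psi)|\le C\lambda^{-(t-s)}\max|\psi| .
\]
\end{lemma}

\begin{proof}
Take two pasts of equal length that share their last $k\ge0$ modes. The weights
that (\ref{gibbs}) gives to a common continuation of these pasts have a ratio
between $\exp(-C\gamma^k)$ and $\exp(C\gamma^k)$. For $k=0$ this uses
$\pi_{ij}>0$. After normalization, the two conditional laws of the next mode can
thus be coupled so as to agree with probability at least $\exp(-C_2\gamma^k)$.

Starting from any two pasts at time $s$, couple the successive modes in this
way. From time $s$, or from any disagreement, let $T$ be the waiting time until
the next disagreement, with $T=\infty$ if none occurs up to time $t$. Whatever
the past,
\[
\Pr(T=\infty)\ge\exp\Big(-\frac{C_2}{1-\gamma}\Big),\qquad
\Pr(T=k+1)\le C_2\gamma^k .
\]
Hence there are $\lambda\in(1,1/\gamma)$ and $\chi<1$ such that
$\E[\lambda^T;T<\infty]\le\chi$. Let $\tau$ be the time of the last
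disagreement, with $\tau=s$ if there is none after time $s$. Summing over the
number of disagreements gives $\E\lambda^{\tau-s}\le1/(1-\chi)$. The two
conditional expectations of $\varphi$ therefore differ by at most
$C\E\gamma^{t-\tau}\le C\lambda^{-(t-s)}$, which implies the result.
\end{proof}

\begin{theorem}\label{th:conv}
Under the assumptions of this section, there are $C$, $\gamma<1$ and $L_0$ with
the following property. For all $L\ge L_0$ and all $t$, the mean, covariance and
mode probabilities produced by the GPB filter of depth $L$ differ from those of
the optimal filter by at most $C\gamma^L$.
\end{theorem}

\begin{proof}
For $0\le\theta\le1$, let $Q_\theta$ be the distribution (\ref{gibbs}) with
\[
\ell_s=\log g_s(\br)+\theta\psi_s,\qquad
\psi_s=\log g_s^{h_s(\br)}-\log g_s(\br).
\]
Then $Q_0$ is the exact posterior law of the history. By (\ref{mixw}) and
(\ref{step}), the GPB weights are the marginals of $Q_1$ on the last $L$ modes.

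By Lemma \ref{lem:forget}, the functions $\log g_s(\br)$ are regular. So are the
functions $\log g_s^{h_s(\br)}$, uniformly in $L$. Indeed, they do not change
when $k\ge L$ final modes are kept fixed, and for $k<L$ we can use Lemma
\ref{lem:comp}. For any regular $\varphi$, Lemmas \ref{lem:comp} and
\ref{lem:mix} give
\[
\Big|\frac{d}{d\theta}\E_{Q_\theta}\varphi\Big|
=\Big|\sum_{s=1}^t\mathrm{Cov}_{Q_\theta}(\varphi,\psi_s)\Big|
\le C\gamma^L\sum_{s=1}^t\lambda^{-(t-s)}\le C\gamma^L .
\]
Take for $\varphi$ the indicators of $r_t=j$, and the entries of $e_t(\br)$ and
$P_t(\br)+e_t(\br)e_t(\br)^T$. These are regular by Lemma \ref{lem:forget}.
Their means under $Q_0$ determine the output of the optimal filter. Their means
under $Q_1$ are within $C\gamma^L$ of the corresponding GPB quantities, by Lemma
\ref{lem:comp}.
\end{proof}

Since the bank contains $m^L$ filters, an accuracy $\varepsilon$ is achieved
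with a number of Kalman steps per observation that is polynomial in
$1/\varepsilon$ and independent of the length of the record. This does not
conflict with the hardness of approximate inference in switching models
\cite{LP}, where the model is part of the input.

\section{Examples}
\label{sec:examp}

We first show that (M) cannot be replaced by observability. Consider three
modes $+$, $-$ and $0$, drawn independently with probabilities $0.05$, $0.05$
and $0.9$. Let
\[
A_\pm=\begin{bmatrix}3&0&0\\ \pm1&0&0\\0&1&0\end{bmatrix},\qquad
A_0=\begin{bmatrix}0&1&0\\0&0&0\\100&0&0\end{bmatrix},\qquad
C_j=\begin{bmatrix}0&0&1\end{bmatrix},
\]
with $B_j=I_3$, $D_j=1$ and no offsets. The initial state is Gaussian with mean
$(1,0,0)$ and covariance $I_3$.

The model is reachable in one step. It is also observable along every mode
sequence, since $x_0=(x^1,x^2,x^3)$ is determined by the noise-free outputs
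$y_0,\dots,y_3$, as follows. In all cases $y_0=x^3$. If $r_1=\pm$, then
$y_1=x^2$, and $y_2$ is a nonzero multiple of $x^1$. If $r_1=0$, then
$y_1=100x^1$, and $y_2$ or $y_3$ is a nonzero multiple of $x^2$. Condition (O)
holds with $N=3$, but (M) fails, because $U_k^\pm$ is the line through
$(3,\pm1,0)$ for all $k\ge1$.

The mean squares of the first two coordinates obey an affine recursion with
matrix
\[
\begin{bmatrix}0.9&0.9\\0.1&0\end{bmatrix},
\]
whose eigenvalues are the roots of $\lambda^2-0.9\lambda-0.09$. Both lie inside
the unit circle. The model is therefore mean-square stable, and
\begin{equation}
\E\big[\,|x_{t+k}|^2+y_{t+k}^2\mid x_t\big]\le c(1+|x_t|^2)\qquad(k\ge1).
\label{ms}
\end{equation}
In particular, even the estimate $\hat x_t=0$ has a bounded mean-square error.

\begin{theorem}\label{th:div}
For this model, the IMM filter that uses the correct parameters and prior
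diverges almost surely. More precisely, with probability one,
\[
\liminf_{t\to\infty}2^{-t}|\hat x_t-x_t|>0,\qquad
\liminf_{t\to\infty}6^{-t}\|P_t\|>0 .
\]
\end{theorem}

\begin{proof}
Since the modes are independent, all three filters start each step from the
overall mean and covariance. Only the first two coordinates affect the next
step. Suppose that they have mean $(\xi,0)$ and covariance
$\mathrm{diag}(p,s)$, as is true initially with $\xi=p=s=1$.

In modes $\pm$, the predicted observation has mean $0$ and variance $s+2$. In
mode $0$, it has mean $100\xi$ and variance $10^4p+2$. In each mode it is
uncorrelated with the first two coordinates of the new state, so the Kalman
update does not change them. The modes $\pm$ receive the same posterior
probability $\mu/2$, where $0<\mu<1$ and
\begin{equation}
\frac{\mu}{1-\mu}\ge\frac19\Big(\frac{10^4p+2}{s+2}\Big)^{1/2}
\exp\Big(-\frac{y^2}{2(s+2)}\Big). \label{odds}
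\end{equation}
The terms of opposite sign cancel in the merge. Thus the assumed form is
preserved, with new parameters
\begin{gather*}
\xi'=3\mu\xi,\qquad s'=\mu(p+\xi^2)+1,\\
p'=9\mu p+9\mu(1-\mu)\xi^2+(1-\mu)s+1\ge9\mu p+1 .
\end{gather*}
By induction, $\xi\ne0$ and $\max(1,\xi^2,s)\le p$ at all times.

Call a step \emph{typical} if $y^2\le s+2$. At such a step, the right-hand side
of (\ref{odds}) is at least $100e^{-1/2}/(9\sqrt3)>2$. Then $\mu\ge2/3$, and
\[
|\xi'|\ge2|\xi|,\qquad p'\ge6p,\qquad s'\ge2p/3 .
\]
After $k$ consecutive typical steps, we have $s\ge6^k/9$. Hence all steps after
time $t$ are typical on the event
\[
{\cal E}_t=\big\{y_{t+k}^2\le\max(2,\,6^{k-1}/9)\ \mbox{ for all }k\ge1\big\}.
\]

We claim that $\Pr({\cal E}_t\mid x_t)$ is bounded away from zero, uniformly in
$t$, on bounded sets of $x_t$. By (\ref{ms}) and Chebyshev's inequality, there
is a $k_0$ with the following property: given $x_{t+k_0}$ with
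$|x_{t+k_0}|\le1$, all the inequalities with $k>k_0$ hold with probability at
least $1/2$. Since the noises have positive densities, the event that
$|x_{t+k}|\le1$ and $|v_{t+k}|\le0.4$ for $1\le k\le k_0$ has a probability
that is bounded below on bounded sets of $x_t$. On this event the first $k_0$
inequalities hold, which proves the claim.

By (\ref{ms}) and Fatou's lemma, $\liminf|x_t|<\infty$ almost surely. So the
conditional probability of $\bigcup_t{\cal E}_t$ given the past does not tend
to zero. By L\'evy's zero-one law, this union has probability one. From some
time on, therefore, $|\xi|$ at least doubles and $p$ grows by a factor of at
least $6$ at each step. Finally, (\ref{ms}) and the Borel--Cantelli lemma show
that $|x_t|\le t$ for all large $t$.
\end{proof}

For the same model, the GPB filter of depth $3$ is stable. Indeed, the state is
the sum of a stationary process with finite variance and a transient whose mean
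square is summable. Since $\omega_t\le c(|x_{t-1}|^2+|u_t|^2+|v_t|^2)$,
Corollary \ref{cor:random} shows that its error and covariance are bounded in
probability.

Our second example shows that no fixed depth $L$ works for all observable
models. Take two independent equiprobable modes $\pm$ and the state
$(z,s_1,\dots,s_{L+1})$, with dynamics
\[
z\leftarrow2z,\qquad s_1\leftarrow\pm z,\qquad s_{k+1}\leftarrow s_k .
\]
Add unit process noise to each coordinate, and observe $s_{L+1}$ in unit noise.
This model is reachable, and observable along every mode sequence. Start the
filter of depth $L$ with equal weights, mean $(1,0,\dots,0)$ and covariance $I$.

We claim that the weights remain equal, and that the marginals on
$(z,s_1,\dots,s_L)$ are obtained from a single Gaussian by multiplying each
$s_k$ by the $k$th most recent mode. If this holds at one time, merging over the
oldest mode makes $s_L$ centered and uncorrelated with $(z,s_1,\dots,s_{L-1})$,
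with the same variance for all words. The next observation depends on the state
only through this $s_L$. It therefore changes neither the relative weights nor
the new marginals on $(z,s_1,\dots,s_L)$, which proves the claim by induction.
Consequently, the estimate of $z$ equals $2^t$ for every record, including the
record $x_t=0$, $y_t=0$, for which $\omega_t=0$.

\section{Conclusions}
\label{sec:conc}

The block Riccati analysis of \cite{LZ} has been extended to filters that merge
Gaussian hypotheses. For reachable models, the IMM filter is stable when
observability survives the merges, in the sense of condition (M), and a GPB
filter is stable when its depth is at least the observability index.
Reachability and observability alone do not prevent the IMM filter from
diverging, even for a correctly specified mean-square stable model. For records
with bounded residuals, the block contraction property also shows that the GPB
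filters converge geometrically to the optimal filter, uniformly in time.

Three questions are left open. Condition (M) is sufficient, but we do not claim
that it is necessary for a particular model, since Bayes' rule may suppress the
hypotheses that cause it to fail. The exponent in (\ref{main}) is large, and we
have not tried to optimize it. Finally, Theorem \ref{th:stab} covers Gaussian
noise over an infinite horizon, but Theorem \ref{th:conv} does not. Such an
extension would require showing that the GPB filter returns to a neighborhood
of the optimal filter after a rare large disturbance, at a rate that is
controlled as its depth increases.

\end{document}
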